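# Position and shape of the dilution peak in asymmetric recurrent neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of synchronous networks of $N$ binary neurons with random asymmetric couplings show a peak in the mean number of attractors at dilution $\rho\approx0.95$, and suggest exponential growth in $N$ at that dilution. Whether the peak persists at large $N$ was left open. We answer this question, with proofs, for attractors whose length is at most a small power of $N$. The peak is exponentially high, but it drifts to $\rho=1$, and at every fixed dilution the mean number of these attractors is subexponential. For attractors of length at most a fixed $L\ge2$ we obtain the whole curve: the logarithm of their mean number has order $\min\{N^2(1-\rho),1/(1-\rho)\}$, uniformly in $\rho$. The optimum is therefore a bounded number of synapses per neuron. On the dense side of the peak we find exact asymptotics. For $L\ge4$ the logarithm is asymptotic to $0.2424\ldots/(1-\rho)$ whenever $\rho\to1$ and the mean degree diverges, however slowly. We do not bound the number of longer cycles in this regime.

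## 1. Introduction

A deterministic recurrent network carries each initial pattern of activity to a fixed point or a limit cycle. If the initial pattern is read as a stimulus and the attractor as a response, the number of attractors measures how many behaviors the network can hold (Hopfield, 1982). Biological circuits are sparse and asymmetric, so it is natural to ask how these two features affect that number.

Folli et al. (2018) addressed this question by enumerating all trajectories of small random networks of $\{0,1\}$ neurons. Their main result is that, at full asymmetry, the mean number of attractors has a maximum at dilution $\rho\approx0.95$, where it fits $2^{0.28N}$. They noted that this dilution resembles that of the neocortex and hippocampus. They also cautioned that the maximum might move towards $\rho=1$ as $N$ grows, and asked for an analytical determination of its position. Leonetti et al. (2020) continued the numerical study.

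The closest analytical work concerns $\pm1$ neurons. For fully connected asymmetric networks, approximate theories predict exponentially long cycles and a total number of attractors linear in $N$ (Gutfreund et al., 1988; Bastolla and Parisi, 1997; Toyoizumi and Huang, 2015). Hwang et al. (2019) found by a saddle-point calculation that the mean number of cycles of each length tends to a constant, and that the coupling distribution matters only at lengths 2 and 4. Hwang et al. (2020) evaluated the typical number of 4-cycles on sparse graphs by numerical belief propagation. They found a growth rate that is non-monotonic in the mean degree on Erdős–Rényi graphs, and pointed to the role of isolated pairs. On regular graphs they fitted its decay to the power $-1.4$ of the degree.

In this paper we treat the original ensemble rigorously, with estimates that are uniform from bounded degree to full connectivity. We locate the peak, allowing the cycle length to grow with $N$. We also derive the exact decay of the growth rate of the mean, which is inversely proportional to the degree. At fixed dilution our formula has the structure found by Hwang et al. (2019).

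Some of our tools have precedents. Grouping cycles by the frequencies of single-neuron histories goes back to Samuelsson and Troein (2003). Marcus et al. (2026) relate counts of fixed points to the derivative of a mean-field map on graphs with one-way connections. Dembo et al. (2021) use Lindeberg's method for asymmetric Langevin dynamics. The main difficulty here is that the rows of the coupling matrix are dependent, and this dependence turns out to produce the peak.

## 2. Discrete-Time Recurrent Neural Networks

### 2.1 Dynamics

The neurons $\sigma_i\in\{0,1\}$, $i=1,\dots,N$, are updated together by

$$\sigma_i(t+1)=\theta(h_i(t)),\qquad h_i(t)=\sum_jJ_{ij}\sigma_j(t),\tag{1}$$

where $\theta(x)=1$ for $x\ge0$ and $\theta(x)=0$ otherwise. An attractor is a periodic orbit, and its length is its minimal period. We write $C_L$ for the number of attractors of length $L$, $C_{\le L}$ for the number of length at most $L$, and $C$ for the total.

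A *closed path* of length $L$ is a sequence of states with $\sigma(L)=\sigma(0)$. It is *realized* if it obeys (1). There are $\sum_{k\mid L}kC_k$ realized closed paths of length $L$.

### 2.2 Synaptic Matrix

We use the fully asymmetric ensemble ($\epsilon=1$) of Folli et al. (2018). For $i<j$ let $S_{ij},A_{ij}$ be independent variables, each zero with probability $\rho$ and otherwise uniform on $[-1,1]$. Set

$$J_{ij}=\tfrac12(S_{ij}+A_{ij}),\qquad J_{ji}=\tfrac12(S_{ij}-A_{ij}),\qquad J_{ii}=0 .$$

Averages over $J$ are written $\langle\cdot\rangle$ or $\mathbb E$. Put

$$p=1-\rho,\qquad c=Np .$$

Two neurons are connected with probability $1-\rho^2\in[p,2p]$, so $c$ is comparable to the mean degree.

Rescaling $J$ does not change (1). We work with $W=wJ$, where $w=\sqrt{6/c}$. From $\mathbb ES^2=p/3$ and $\mathbb ES^4=p/5$ we get, for $i\ne j$,

$$|W_{ij}|\le w,\qquad \mathbb EW_{ij}^2=\frac1N,\qquad \operatorname{Cov}(W_{ij}^2,W_{ji}^2)=\frac{\kappa}{N^2},\qquad \kappa=\frac9{10p}-\frac32 .\tag{2}$$

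Exchanging $S_{ij}$ and $A_{ij}$ reverses $J_{ji}$ alone, and negating both reverses both couplings. Hence, *given the magnitudes $|W_{ij}|$, the signs of all nonzero couplings are independent and uniform*.

### 2.3 Large $N$ Limit

The letters $K$ and $\delta$ denote large and small positive constants, which may change from line to line. They never depend on $N$ or $\rho$. From Section 3.3 on they may depend on the cycle length, which is then fixed. The symbol $o(\cdot)$ refers to $c\to\infty$, uniformly in $\rho$. We write $O_*(x)$ for a random variable whose $L^r$ norm is at most $K_rx$ for every $r<\infty$.

Besides Bernstein's inequality, we use four classical results.

- **Finner (1992).** Attach independent variables to the pairs $\{i,j\}$, and let $F_i\ge0$ depend only on the pairs containing $i$. Then $\mathbb E\prod_iF_i\le\prod_i(\mathbb EF_i^2)^{1/2}$.
- **Harris (1960).** Increasing events of independent bits are positively correlated.
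- **Esseen's inequality** (Feller, 1971, XVI.3). The Kolmogorov distance between a law with characteristic function $\phi$ and $\mathcal N(0,V)$ is at most $K\int_0^T|\phi(t)-e^{-Vt^2/2}|\,dt/t+K/(T\sqrt V)$.
- **Local limit theorem** (Feller, 1971, XV.5). The density of a standardized sum of i.i.d. uniform variables converges uniformly, and hence in $L^1$, to the Gaussian density.

## 3. Results

Our first result locates the peak. The length $L$ may depend on $N$.

**Theorem 1.** *There are absolute constants $\delta,K>0$ such that, for all $N\ge2$ and $L\ge1$:*

*(i) If $c\ge2$ and $L\le c^{1/18}$, then $\log\langle C_{\le L}\rangle\le KNc^{-1/18}\log c$.*

*(ii) We have $\max_\rho\langle C_{\le L}\rangle\ge e^{\delta N}$, and every maximizer satisfies*

$$\frac{\delta}{N}\le1-\rho\le\frac{KL^{18}}{N}.$$

Thus the peak drifts to $\rho=1$ whenever $L=o(N^{1/18})$.

To describe the dense side of the peak, let $\varphi(r)=1-\arccos(r)/\pi$. This map is increasing and strictly convex on $[0,1]$, with $\varphi(0)=1/2$, $\varphi(1)=1$ and infinite slope at $1$. It therefore has exactly one fixed point $q<1$, and the slope there is less than one:

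$$q\approx0.7898,\qquad \lambda=\varphi'(q)=\frac1{\pi\sqrt{1-q^2}}\approx0.5190 .$$

Define

$$\mathcal A_L(\rho)=\frac{\exp\big[(\kappa\lambda^2/2-\lambda)\,\mathbf 1_{L=2}+\kappa\lambda^2\,\mathbf 1_{L=4}\big]}{(1-\lambda^L)^{\lfloor(L-1)/2\rfloor}\,(1-\lambda^{L/2}\,\mathbf 1_{L\text{ even}})} .\tag{3}$$

**Theorem 2.** *Fix $L$.*

*(i) If $N\to\infty$ and $\rho\to\rho_0\in[0,1)$, then $\langle C_L\rangle\to\mathcal A_L(\rho_0)/L$.*

*(ii) If $\rho\to1$ and $N(1-\rho)\to\infty$, at any rates, then*

$$(1-\rho)\log\langle C_{\le L}\rangle\longrightarrow\begin{cases}9\lambda^2/20,&L=2,3,\\ 9\lambda^2/10\approx0.2424,&L\ge4.\end{cases}$$

**Theorem 3.** *For each $L\ge2$ there are $\delta_L,K_L>0$ such that, for all large $N$ and all $\rho\in[0,1)$,*

$$\delta_L\le\frac{\log\langle C_{\le L}\rangle}{\min\{N^2(1-\rho),\,1/(1-\rho)\}}\le K_L .$$

### 3.1 Sparse Networks

**Lemma 1.** *We always have $\log\langle C\rangle\le3Nc$. If $\rho\ge1/2$ and $N\ge2$, then $\log\langle C_1\rangle\ge Nc\,e^{-8c}/20$.*

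*Proof.* Consider the graph of connected pairs. An isolated neuron fires from time 1 on, so $C\le4^{\#\text{edges}}$. The mean of this bound is at most $(1+6p)^{N^2/2}\le e^{3Nc}$.

For the lower bound, fix the magnitudes. Almost surely no nonempty signed sum of nonzero entries of a row vanishes. Take a state with active set $D$. A neuron with no neighbor in $D$ fires at the next step, and the other neurons output independent fair bits. So the state is fixed with probability $2^{\operatorname{iso}(D)-N}$ if $D$ is a dominating set, and with probability zero otherwise. Here $\operatorname{iso}(D)$ counts the vertices of $D$ with no neighbor in $D$.

The sum over $D$ factorizes over connected components. In a component with $n$ vertices, any subset $U$ extends to a dominating set $D$: add a maximal independent set of the vertices that are neither in $U$ nor adjacent to it. The added vertices are isolated in $D$. Hence $\sum_D2^{\operatorname{iso}(D)}\ge2^n$, and every factor is at least 1.

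An isolated edge gives the factor $5/4$. The mean number of isolated edges is $\binom N2(1-\rho^2)\rho^{4(N-2)}\ge Nc\,e^{-8c}/4$. Jensen's inequality completes the proof. ∎

### 3.2 From Sparse to Fully Connected Networks: Position of the Peak

*Proof of Theorem 1(i).* Since $C\le2^N$, we may assume that $c$ is large. Put

$$u=c^{-1/18},\qquad\eta=u^{5/2},\qquad\beta=u^{-3},$$

so that $L\le1/u$. We compare each row with a Gaussian row until its field first comes close to the threshold. After that time we sum over its outputs using their exact conditional law.

*Step 1: two exclusions.* At most $(e/u)^{uN}$ attractors contain a state with fewer than $uN$ active neurons, which is within the claimed bound. We therefore count only closed paths, of length $k\le L$, whose overlap matrix $Q_{ts}=N^{-1}\sum_j\sigma_j(t)\sigma_j(s)$ has all $Q_{tt}\ge u$.

Let $\mathcal M$ be the event that

$$\sum_i\Big|\sum_{j\in I}(W_{ij}^2-1/N)\Big|\le K_1N/\sqrt c\quad\text{for every }I\subset\{1,\dots,N\}.\tag{4}$$

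Fix $I$ and replace the absolute values by fixed signs. The diagonal contributes at most 1. The rest is a sum over pairs of independent centered variables, bounded by $K/c$ and with total variance at most $KN/c$. Bernstein's inequality and a union bound over the $4^N$ choices give $\mathbb P(\mathcal M^c)\le2^{-N}$ for a large constant $K_1$. So $\mathcal M^c$ contributes at most 1 to the mean. Fix magnitudes in $\mathcal M$. The rows are now independent.

*Step 2: stopping the rows.* Fix a path. For $0\le t\le k$ let $E_i(t)$ be the following event: at each time $s<t$, row $i$ outputs $\sigma_i(s+1)$ and $|h_i(s)|>\eta$; and, if $t<k$, $|h_i(t)|\le\eta$. The probability that row $i$ follows the whole path equals

$$\sum_{t=0}^k\mathbb P(E_i(t))\prod_{s=t}^{k-1}P_{i,t}\big(\sigma_i(s+1)\mid\sigma(0),\dots,\sigma(s)\big).\tag{5}$$

Here $P_{i,t}$ is the law of the output at time $s$, conditioned on $E_i(t)$ and on the earlier outputs. It depends on the path only through $\sigma(0),\dots,\sigma(s)$. On null conditioning events we choose it arbitrarily.

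*Step 3: Gaussian comparison.* Let $\psi(x)=1/(1+e^{-\beta x})$ and $\chi(x)=2/\cosh(x/\eta)$. For a binary word $y=(y_1,\dots,y_t)$ put

$$\Gamma(h)=\chi(h(t))\prod_{s<t}\psi\big((2y_{s+1}-1)h(s)\big),\qquad\pi(t,y)=\mathbb E\,\Gamma(g),$$

where $g\sim\mathcal N(0,Q)$ and $\chi$ is omitted if $t=k$. Since $\psi(x)+\psi(-x)=1$,

$$\sum_y\pi(k,y)=1,\qquad\sum_y\pi(t,y)=\mathbb E\chi(g(t))\le K\eta/\sqrt u=Ku^2\quad(t<k).\tag{6}$$

Take $y=(\sigma_i(1),\dots,\sigma_i(t))$. Then $\mathbf 1_{E_i(t)}\le e^{Ku}\Gamma(h_i)$, because $Le^{-\beta\eta}\le Ku$.

The derivatives of $\log\psi$ and $\log\chi$ of order $1\le r\le4$ are bounded by $K\beta^r$. So the $r$-th derivative of $\Gamma$ along any vector in $\{0,1\}^k$ is at most $K\Lambda^r\Gamma$ in absolute value, where $\Lambda=u^{-4}\ge L\beta$. Also $\Lambda w\le K$.

Replace the signs in row $i$, one at a time, by standard Gaussians. The first three moments agree. By Taylor's formula, replacing the $j$-th sign changes $\log\mathbb E\Gamma$ by at most $K\Lambda^4W_{ij}^4$. The resulting Gaussian field has covariance $Q^{(i)}_{ts}=\sum_jW_{ij}^2\sigma_j(t)\sigma_j(s)$.

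Next interpolate linearly from $Q^{(i)}$ to $Q$. Gaussian integration by parts and $|\partial_t\partial_s\Gamma|\le K\beta^2\Gamma$ bound the change in $\log\mathbb E\Gamma$ by $K\beta^2\sum_{t,s}|Q^{(i)}_{ts}-Q_{ts}|$.

By (4), these errors summed over all rows are at most $KN(\Lambda^4/c+\Lambda^2/\sqrt c)\le KuN$. Hence, for any times $t_1,\dots,t_N$,

$$\prod_i\mathbb P(E_i(t_i))\le e^{KuN}\prod_i\pi\big(t_i,(\sigma_i(1),\dots,\sigma_i(t_i))\big).\tag{7}$$

*Step 4: summation.* Fix $Q$ and the times $t_i$, and insert (7) into the product of the expressions (5). Enlarge the sum over paths by dropping the overlap constraint, and by dropping the condition $\sigma_i(k)=\sigma_i(0)$ whenever $t_i<k$.

Given $\sigma(0)$ and the words $(\sigma_i(1),\dots,\sigma_i(t_i))$, sum the remaining bits from the last time backwards. The factors $P_{i,t_i}$ sum to one. If $t_i=k$, the word determines $\sigma_i(0)$. Otherwise this bit gives a factor 2. By (6), summing over the words and the times $t_i$ gives at most

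$$e^{KuN}(1+2LKu^2)^N\le e^{K'uN}.$$

Finally, there are at most $L(N+1)^{L^2}\le e^{KuN}$ choices of $k$ and $Q$. ∎

*Proof of Theorem 1(ii).* At $c=1$, Lemma 1 gives $\log\langle C_1\rangle\ge aN$ with $a=e^{-8}/20$. By Lemma 1, $\log\langle C_{\le L}\rangle<aN$ for $c<a/3$. By part (i), the same holds for $c\ge KL^{18}$ with $K$ large. ∎

### 3.3 Probability of a Given Cycle

From now on $c$ is large. Fix a length $k$ and read times modulo $k$. Describe a closed path by the *patterns* $X_i=(\sigma_i(0),\dots,\sigma_i(k-1))\in\{0,1\}^k$. Let $n_b$ count the neurons with pattern $b$, and let $\mu=n/N$ be the vector of frequencies. Put

$$h_i=\sum_jW_{ij}X_j\in\mathbb R^k,\qquad O_a=\{h:\theta(h(t))=a(t+1)\text{ for all }t\}.$$

Each $O_a$ is convex, and the path is realized exactly when $h_i\in O_{X_i}$ for all $i$.

If $Q(\mu)=\sum_b\mu_b\,bb^{\mathsf T}$ has positive diagonal, define

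$$\Phi_a(\mu)=\mathbb P\big(\mathcal N(0,Q(\mu))\in O_a\big).$$

On positive vectors, $\Phi$ is smooth, positive and homogeneous of degree zero. Call $n$, or $X$, *regular* if every $\mu_b$ exceeds a fixed positive constant. The constants below may depend on that constant.

Consider one row with $n_b$ inputs of pattern $b$, and at most $N$ inputs in all. Let $\Psi_a(n)$ be the probability that its field lies in $O_a$, and let $f$ be the same probability conditioned on the magnitudes. Let $V_b$ be the sum of the squared couplings from inputs of pattern $b$, and let $e_b$ be the unit vector of counts.

**Lemma 2.** *For regular $n$:*

*(a) $f=\Phi_a(\mu)+\sum_b\partial_b\Phi_a(\mu)(V_b-\mu_b)+O_*(1/c)$. In particular, $\Psi_a(n)=\Phi_a(\mu)+O(1/c)$.*

*(b) $\Psi_a(n)-\Psi_a(n-e_b)=(\partial_b\Phi_a(\mu)+o(1))/N$.*

*Proof.* (a) Bernstein's inequality gives $V_b-\mu_b=O_*(c^{-1/2})$. It also lets us discard the event that some $|V_b-\mu_b|>\mu_b/2$, which has probability at most $e^{-\delta c}$. By Taylor's formula it remains to prove $f-\Phi_a(V)=O_*(1/c)$.

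The field is $\sum_bU_b\,b$, where the $U_b$ are conditionally independent signed sums. Every line meets $O_a$ in an interval. So replacing $U_b$ by $\mathcal N(0,V_b)$ costs at most twice their Kolmogorov distance. Apply Esseen's inequality with $T=c$ and $\phi(t)=\prod_j\cos(tW_j)$, where the $W_j$ are the couplings in $U_b$.

For $t\le1/w$ we have $|\phi(t)-e^{-V_bt^2/2}|\le t^4w^2V_be^{-V_bt^2/2}$, which contributes $O(1/c)$. For $t\ge1/w$,

$$\mathbb E\cos^2(tW_j)=\tfrac12+\tfrac12\Big(1-p+p\,\frac{\sin tw}{tw}\Big)^2\le1-\delta p .$$

Thus $\mathbb E\phi(t)^2\le e^{-\delta c}$. Since $|\phi|\le1$, this range contributes an exponentially small amount in every $L^r$.

(b) The variable $U_b$ is $w/2$ times a sum of $m_b\sim\operatorname{Bin}(2n_b,p)$ independent uniform variables. Let $\Psi^0_a(m)$ be the probability of $O_a$ given these numbers. We claim that, when all $m_b$ are of order $c$,

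$$\Psi^0_a(m+e_b)-\Psi^0_a(m)=\Phi_a(m+e_b)-\Phi_a(m)+o(1/c).\tag{8}$$

Let $\phi_1(t)=\sin t/t$ and $\phi_2(t)=e^{-t^2/6}$. For an integer $m$ and $|t|\le1$,

$$|\phi_1^m(\phi_1-1)-\phi_2^m(\phi_2-1)|\le K(mt^6+t^4)e^{-\delta mt^2}.$$

The integral of the left side over $|t|\ge1$ is exponentially small in $m$. By Fourier inversion, adding one uniform summand changes the probability of any interval by the corresponding Gaussian amount, up to $O(m^{-2})$. That Gaussian amount is $O(1/m)$. The other sums $U_{b'}$ are within $o(1)$ of Gaussians in total variation, so replacing them costs $o(1/c)$. This proves (8).

An extra input adds at most two summands, and $2p$ on average, independently of $m$. The vector $m/(2c)-\mu$ tends to zero in probability, and $m/c$ stays in a compact set of positive vectors except with probability $e^{-\delta c}$. Since $\partial_b\Phi_a$ is homogeneous of degree $-1$, the difference in (b) is $2p\,(\partial_b\Phi_a(\mu)+o(1))/(2c)$. ∎

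The next lemma accounts for the dependence between the rows.

**Lemma 3.** *Let $X$ be regular and let $Y_1,\dots,Y_N$ be any patterns. Put $m_i=\mathbb P(h_i\in O_{Y_i})$, $\gamma_{ij}=\partial_{X_j}\log\Phi_{Y_i}(\mu)$ and*

$$P_0(X,Y)=\prod_im_i\cdot\exp\Big(\frac{\kappa}{2N^2}\sum_{i\ne j}\gamma_{ij}\gamma_{ji}\Big).$$

*Then $\mathbb P(h_i\in O_{Y_i}\text{ for all }i)=P_0(X,Y)\,e^{O(Nc^{-3/2})}$.*

*Proof.* The probability equals $\mathbb E\prod_if_i$, where $f_i$ is the probability for row $i$ given the magnitudes. By Lemma 2(a), $m_i\ge\delta$ and

$$f_i/m_i=1+\ell_i+\zeta_i,\qquad\ell_i=\sum_{j\ne i}\gamma_{ij}(W_{ij}^2-1/N),\tag{9}$$

with $\mathbb E\zeta_i=0$ and $\zeta_i=O_*(1/c)$. Bernstein's inequality gives $\ell_i=O_*(c^{-1/2})$ and $e^{|\ell_i|}=O_*(1)$.

*Tilting.* Let $\mathbb P'$ have density proportional to $e^{\sum_i\ell_i}$. The pairs remain independent under $\mathbb P'$. Each pair contributes to $\sum_i\ell_i$ a centered variable bounded by $K/c$, with variance at most $K/(Nc)$. Expanding the cumulant generating functions and using (2),

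$$\log\mathbb Ee^{\sum_i\ell_i}=\frac12\sum_i\mathbb E\ell_i^2+\frac{\kappa}{2N^2}\sum_{i\ne j}\gamma_{ij}\gamma_{ji}+O(N/c^2).$$

With $G_i=e^{-\ell_i}f_i/m_i$, it therefore suffices to show

$$\log\mathbb E'\prod_iG_i=-\frac12\sum_i\mathbb E\ell_i^2+O(Nc^{-3/2}).\tag{10}$$

By (9), $G_i=1+\zeta_i-\ell_i^2/2+O_*(c^{-3/2})$. On the pairs containing $i$, the density of $\mathbb P'$ is proportional to $\exp\big(\ell_i+\sum_{j\neq i}\gamma_{ji}(W_{ji}^2-1/N)\big)$, so it equals $1+O_*(c^{-1/2})$. Hence, under $\mathbb P'$,

$$G_i=1+O_*(1/c),\qquad\mathbb E'G_i=1-\tfrac12\mathbb E\ell_i^2+O(c^{-3/2}).\tag{11}$$

*Upper bound.* By (11), $(\mathbb E'G_i^2)^{1/2}=\mathbb E'G_i+O(c^{-2})$. Finner's inequality gives the upper bound in (10).

*Lower bound.* The factors $G_i$ can vanish, so we first exclude this. Call a pair *strong* if both of its magnitudes are at least $w/4$. This has $\mathbb P'$-probability at least $\delta p$. Let $b_t$ be the pattern active only at time $t$. Let $\mathcal G_i$ be the event that, for each $t$, neuron $i$ forms more than $2^{k+2}$ strong pairs with neurons of pattern $b_t$. By Harris's inequality, $\mathcal G=\bigcap_i\mathcal G_i$ satisfies $\mathbb P'(\mathcal G)\ge(1-e^{-\delta c})^N$.

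On $\mathcal G_i$, some choice of signs puts $h_i$ in $O_{Y_i}$. Indeed, choose signs greedily so that $|U_b|\le w$ for each pattern other than the $b_t$, and then align the inputs of pattern $b_t$ with the sign required at time $t$. Thus $f_i\ge2^{-\deg_i}$, where $\deg_i$ is the degree of $i$. Consequently $\log G_i\ge-K_2(1+\deg_i)$ on $\mathcal G_i$, for a constant $K_2$.

Let $\xi_i=\log G_i$ if $G_i\ge1/2$, and $\xi_i=-K_2(1+\deg_i)$ otherwise. Then $G_i\ge e^{\xi_i}$ on $\mathcal G_i$, and $|\xi_i|\le K(1+\deg_i)$ always. By (11), $\mathbb P'(G_i<1/2)$ is smaller than every power of $1/c$. Also $e^{\deg_i/c}=O_*(1)$. It follows that $\xi_i=G_i-1+O_*(c^{-2})$ and $e^{|\xi_i|/c}=O_*(1)$.

Hölder's inequality, followed by Finner's, now gives

$$\begin{aligned}\mathbb E'\big[\mathbf 1_{\mathcal G}e^{\sum_i\xi_i}\big]&\ge\mathbb P'(\mathcal G)^{1+c}\big(\mathbb E'e^{-\sum_i\xi_i/c}\big)^{-c}\\&\ge\mathbb P'(\mathcal G)^{1+c}\prod_i\big(\mathbb E'e^{-2\xi_i/c}\big)^{-c/2}\ \ge\ \exp\Big(\sum_i\mathbb E'\xi_i-\frac{KN}{c^2}\Big).\end{aligned}$$

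Together with (11), this is the lower bound in (10). ∎

### 3.4 Counting the Cycles

Let $R_{ts}=Q_{ts}/\sqrt{Q_{tt}Q_{ss}}\in[0,1]$. The formula for Gaussian quadrant probabilities shows that $\Phi(\mu)$ has activity $1/2$ at each time, and that

$$R_{t+1,s+1}(\Phi(\mu))=\varphi(R_{ts}(\mu)).\tag{12}$$

Let $\mu^{(k)}$ be the law of the sign pattern of $k$ standard Gaussians with all correlations equal to $q$. It is a positive fixed point of $\Phi$, and it is invariant under time shifts. When $k\mid L$, we also regard it as a law on patterns of length $L$, by periodic extension.

These are the only fixed points for length $L$. At a fixed point, (12) makes each $R_{ts}$ a periodic point of the increasing map $\varphi$. So $R_{ts}\in\{q,1\}$ and $R$ is shift invariant. The relation $R_{ts}=1$ means that the bits at times $t$ and $s$ agree almost surely. It is a shift-invariant equivalence relation, hence congruence modulo some $k\mid L$.

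Let $M$ be the Jacobian of $\Phi$ at $\mu^{(k)}$, for length $k$. The map $\Phi$ factors through $R$. By (12), the nonzero eigenvalues of $M$ are therefore those of $\lambda\Pi$, where $\Pi$ is the time shift on unordered pairs of distinct times. This permutation has $\lfloor(k-1)/2\rfloor$ orbits of size $k$, and one more of size $k/2$ if $k$ is even. Hence

$$\operatorname{Tr}M=\lambda\mathbf 1_{k=2},\qquad\operatorname{Tr}M^2=\lambda^2(\mathbf 1_{k=2}+2\,\mathbf 1_{k=4}),\qquad\mathcal A_k=\frac{e^{-\operatorname{Tr}M+\frac\kappa2\operatorname{Tr}M^2}}{\det(I-M)}.$$

Since $I-M$ is invertible, we can fix a small neighborhood $\mathcal U_k$ of $\mu^{(k)}$ on which $\mu$ is regular and $|\mu-\Phi(\mu)|\ge\delta|\mu-\mu^{(k)}|$.

**Lemma 4.** $\displaystyle\sum_{X:\ \mu\in\mathcal U_k}P_0(X,X)=\mathcal A_k\,e^{o(1/p)}$.

*Proof.* Write $y=|\mu-\mu^{(k)}|$. We have $m_i=\Psi_{X_i}(n-e_{X_i})$. Since $\Phi(\mu^{(k)})=\mu^{(k)}$, Lemma 2 gives

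$$\sum_i\log m_i=\sum_an_a\log\Psi_a(n)-\operatorname{Tr}M+O(y)+o(1),$$

and the definition of $\gamma_{ij}$ gives

$$N^{-2}\sum_{i\ne j}\gamma_{ij}\gamma_{ji}=\operatorname{Tr}M^2+O(y+1/N).$$

The probability vectors $\Psi(n)$ and $\Phi(\mu)$ differ by $O(1/c)$, and $\mu_a/\Phi_a(\mu)=1+O(y)$. Therefore

$$\sum_an_a\log\frac{\Psi_a(n)}{\Phi_a(\mu)}=O(Ny/c+N/c^2).$$

Recall that $\kappa=O(N/c)$ and $N/c=1/p\ge1$. Using $Ny/c\le c^{-1/2}Ny^2+Nc^{-3/2}$, we find that the required sum is

$$e^{-\operatorname{Tr}M+\frac\kappa2\operatorname{Tr}M^2+o(1/p)}\sum_n\frac{N!}{\prod_an_a!}\prod_a\Phi_a(\mu)^{n_a}\;e^{O(c^{-1/2}Ny^2)} .$$

By Stirling's formula, the multinomial term is $(1+o(1))(2\pi N)^{-(2^k-1)/2}\prod_a\mu_a^{-1/2}\,e^{-N\mathrm{KL}(\mu\|\Phi(\mu))}$, where KL is relative entropy.

Put $z=\sqrt N(\mu-\mu^{(k)})$. Then $N\,\mathrm{KL}\ge\delta|z|^2$, and $N\,\mathrm{KL}$ converges locally uniformly to $\frac12\sum_a((I-M)z)_a^2/\mu^{(k)}_a$. By dominated convergence, the sum over $n$ tends to a Gaussian integral on the hyperplane $\sum_az_a=0$. This hyperplane contains the range of $M$, so the change of variable $z\mapsto(I-M)z$ gives the value $1/\det(I-M)$. ∎

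**Lemma 5.** *Fix $L$ and an open neighborhood of $\{\mu^{(k)}:k\mid L\}$. For large $c$, the mean number of realized closed paths of length $L$ with frequencies outside this neighborhood is at most $e^{-\delta N}$.*

*Proof.* There are only polynomially many frequency vectors. By compactness, it suffices to take a sequence with $c\to\infty$ and frequencies tending to some $\mu$, and to show that the exponential rate of its contribution is negative unless $\mu=\Phi(\mu)$.

Let $I$ be the set of neurons whose pattern $b$ has $\mu_b=0$. Then $|I|=o(N)$. Let $T_0=\{t:Q_{tt}(\mu)=0\}$. Drop the constraints on the rows in $I$, and condition on the couplings of all pairs that meet $I$.

For $i\notin I$, this conditioning determines the fields at times in $T_0$. At the other times, the inputs from $I$ tend to zero in $L^2$. The remaining inputs, given their magnitudes, satisfy the central limit theorem with covariance $Q(\mu)$. So, given also the remaining magnitudes, the probability that row $i$ produces a pattern $a$ is

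$$\mathbf 1\{\text{outputs at times in }T_0\text{ agree with }a\}\cdot(g_a+o(1)).$$

Here $g_a$ is the Gaussian probability for the other times, and the error is bounded and tends to zero in probability.

Apply Finner's inequality to the pairs outside $I$. Each resulting factor depends only on the couplings of one row to $I$, so these factors are independent. Along a subsequence, the probability of the path is therefore at most $\prod_{i\notin I}(\nu_{X_i}+o(1))$, where $\nu$ is the limiting law of the output of one row.

Counting paths by their entropy, the rate is at most $-\mathrm{KL}(\mu\|\nu)$. This is negative unless $\mu=\nu$. The fields are symmetric, so $\nu$ has activity at least $1/2$ at every time. Thus $\mu=\nu$ forces $T_0=\emptyset$, and then $\nu=\Phi(\mu)$. ∎

### 3.5 Nearly Periodic Cycles and End of the Proofs

It remains to count realized closed paths of length $L$ with frequencies near $\mu^{(k)}$, where $k\mid L$. Let $d$ be the largest Hamming distance between $\sigma(t)$ and $\sigma(t+k)$. By choosing the neighborhood in Lemma 5 small, we may assume that any $k$ consecutive states have frequencies in $\mathcal U_k$, and that $d\le\delta_0N$ for a small constant $\delta_0$. Let $X$ describe $\sigma(0),\dots,\sigma(k-1)$.

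**Small distances: $d\le Nc^{-5/4}$.** The first $k$ steps require $h_i\in O_{Y_i}$, where $Y_i$ is $X_i$ with $\sigma_i(0)$ replaced by $\sigma_i(k)$. Changing one target pattern changes $P_0$ by a bounded factor. By Lemmas 3 and 4, these paths contribute at most

$$\mathcal A_k\,e^{o(1/p)}\sum_{j\le Nc^{-5/4}}\binom NjK^j\le\mathcal A_k\,e^{o(1/p)+KNc^{-5/4}\log c}=\mathcal A_k\,e^{o(1/p)}.\tag{13}$$

**Larger distances: $d>Nc^{-5/4}$.** These paths are rare because the dynamics tends to enlarge small differences. At the cost of a factor $L$, assume that the maximum $d$ is attained at $t=0$. Let $D$ be the set where $\sigma(0)$ and $\sigma(k)$ differ. Choose a set $D'$ of size $d$ containing the set where $\sigma(1)$ and $\sigma(k+1)$ differ. Each row $i\notin D\cup D'$ must satisfy

$$h_i\in O_{X_i},\qquad\theta(h_i(0)+\Delta_i)=\theta(h_i(0)),\qquad\text{where }\Delta_i=\sum_{j\in D}(1-2\sigma_j(0))W_{ij}.$$

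Let $v_i$ be the probability, given the magnitudes, that the first condition holds and the second fails. With $x=d/N$, we claim that

$$\mathbb Ev_i\ge\delta\,s(x),\qquad s(x)=\frac{x}{\sqrt{x+1/c}} .\tag{14}$$

Write $h_i=h'+h''$, where $h''$ comes from the inputs in $D$. The law of $h'$ dominates $\delta$ times Lebesgue measure on $[-3,3]^k$. To see this, apply the local limit theorem to the sums $U_{b_t}$, and bound the other $U_b$ by Chebyshev's inequality.

Suppose that $|h''|\le1$, that $|\Delta_i|\le1$, and that $\Delta_i$ opposes the required sign of $h_i(0)$. Then the values of $h'$ in this cube that produce the event defining $v_i$ have volume at least $|\Delta_i|$. By independence and symmetry,

$$\mathbb Ev_i\ge\delta\,\mathbb E\big[|\Delta_i|;\ |\Delta_i|\le1,\ |h''|\le1\big]\ge\delta\,(\mathbb E|\Delta_i|-Kx).$$

Moreover $\mathbb E\Delta_i^2=x$ and $\mathbb E\Delta_i^4\le6x(x+1/c)$. Hölder's inequality gives $\mathbb E|\Delta_i|\ge s(x)/\sqrt6$. This proves (14) for small $\delta_0$ and large $c$.

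By (9), with $Y=X$, we have $\mathbb Ef_i^2\le m_i^2(1+K/c)$ and $\mathbb P(f_i<m_i/2)\le Kc^{-2}$. Also $0\le v_i\le f_i$ and $s(x)\ge c^{-3/4}/2$. Therefore

$$\mathbb E(f_i-v_i)^2\le\mathbb Ef_i^2-\mathbb Ef_iv_i\le m_i^2e^{-\delta s(x)} .$$

Apply Finner's inequality to the rows outside $D\cup D'$. Lemma 4 gives $\sum_X\prod_im_i\le e^{KN/c}$, so the total contribution is at most

$$L\sum_{Nc^{-5/4}<d\le\delta_0N}\binom Nd^2K^d\exp\big(KN/c-\delta Ns(d/N)\big).$$

On $[c^{-5/4},\delta_0]$, the ratio $s(x)/(x\log(e/x))$ is as large as we wish when $\delta_0$ is small and $c$ is large. The sum is thus at most $\exp(-\delta Nc^{-3/4})$. This is $o(1)$, since $c\le N$.

*Proof of Theorem 2.* A regular path of length $L$ has $L$ distinct states, so Lemmas 3 and 4 give a lower bound on $L\langle C_L\rangle$. Lemma 5 and the two cases above give an upper bound on the mean number of all realized closed paths. Since $\mathcal A_k\ge\delta$, the additive errors can be absorbed, and

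$$L\langle C_L\rangle\ge\mathcal A_L\,e^{o(1/p)},\qquad\sum_{k\mid L}k\langle C_k\rangle\le e^{o(1/p)}\sum_{k\mid L}\mathcal A_k .\tag{15}$$

If $p$ tends to a positive limit, the lower bounds for the divisors of $L$ add up to the upper bound. This proves (i).

If $p\to0$, then $p\log\mathcal A_k$ tends to $9\lambda^2/20$ for $k=2$, to $9\lambda^2/10$ for $k=4$, and to zero otherwise. Applying (15) to each length up to $L$ proves (ii). ∎

*Proof of Theorem 3.* Any sequence with $N\to\infty$ has a subsequence of one of three kinds.

- If $c$ is bounded, Lemma 1 gives the order $Nc=N^2p$.
- If $c\to\infty$ and $p\to0$, Theorem 2(ii) gives the order $1/p$.
- If $p$ has a positive limit, Theorem 2(i) shows that $\langle C_{\le L}\rangle$ has a finite limit. This limit exceeds 1, since $\mathcal A_1=1$ and $\mathcal A_2>0$.

In each case the ratio in the theorem stays between two positive constants. Hence it does so uniformly. ∎

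## 4. Discussion

For bounded lengths, the two branches in Theorem 3 meet when $N$ is of order $1/(1-\rho)$. At $\rho=0.95$ this scale is 20, close to the sizes enumerated by Folli et al. (2018). This is consistent with their observing both a maximum and rapid growth at that dilution. For short cycles the growth does not continue. Evaluating (3) at $\rho=0.95$ gives the limits

$$\langle C_1\rangle\to1,\qquad\langle C_2\rangle\to5.7,\qquad\langle C_3\rangle\to0.39,\qquad\langle C_4\rangle\to31$$

(the last three rounded). Each limit $\mathcal A_L(\rho)/L$ is nondecreasing in $\rho$, so the limiting curve for $\langle C_{\le L}\rangle$ has no interior peak.

The proof also identifies the mechanism. Dilution enters (3) only through $\kappa$, the covariance of the squared couplings in the two directions of a pair. Although $J_{ij}$ and $J_{ji}$ are uncorrelated, they vanish together, and $\kappa$ diverges as $\rho\to1$. The gain from dilution therefore comes from reciprocal connections. For $L\ge4$ and large $c$, Theorem 2(ii) gives the growth rate

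$$\frac1N\log\langle C_{\le L}\rangle\approx\frac{9\lambda^2}{10\,c},$$

with relative error tending to zero as $c$ and $N/c$ grow. This concerns the mean and $\{0,1\}$ neurons, so it is not the same quantity as the one fitted by Hwang et al. (2020).

The results have two limitations. First, they concern averages over the fully asymmetric ensemble, which is the quantity in which the peak was observed. Second, on the dense side we give no upper bound for cycles longer than $c^{1/18}$, an exponent we have not optimized. We have therefore not proved that the unrestricted mean $\langle C\rangle$ peaks at the same place. What follows for $\langle C\rangle$ is that it is exponentially large when $c$ is a positive constant, and that any exponential growth at fixed $\rho<1$ would have to come entirely from cycles longer than $c^{1/18}$.

## 5. Conclusion

Asymmetric diluted networks can hold exponentially many short limit cycles on average, but only when the number of synapses per neuron is bounded. For cycles of bounded length the optimal dilution satisfies $1-\rho=\Theta(1/N)$, and at any fixed dilution their mean number tends to an explicit constant. The drift of the optimum persists for cycles of length up to a power of $N$. For these attractors, the model does not single out a connection probability such as the one measured in cortex. Controlling the exponentially long cycles remains open.
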